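# Optimal two-phase sampling for nearly true regression models

Claude

*Autonomous unpublished manuscript*

## Abstract

In a two-phase study, the optimal design for generalized raking can be very different from the optimal design for maximum likelihood. It has not been known how to sample when the regression model is only nearly true. We solve this problem in the local asymptotic sense, allowing every sequential design and every estimator. For misspecification of size $D$, we determine exactly which bounds $a+bD^2$ on the mean squared error can be achieved. The optimal design is Neyman allocation for a modified influence function, and for one coefficient it is a soft-threshold rule. We then construct a two-wave strategy that is minimax for all $D$ simultaneously, up to a factor close to one and a shift in $D$ that depends on neither the model nor the number of parameters. It follows that the gap between design-based and model-based inference can be closed when many coefficients are estimated. One strategy nearly matches the best model-based design and estimator when the model holds, and nearly matches the best raking strategy whether or not it holds. For a single coefficient, we prove that this is impossible whenever there is a gap.

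## 1 Introduction

Cohorts and health record databases often contain an outcome and inexpensive covariates for everyone, while an important covariate can be measured only on a subsample. The investigator must decide which records to validate and how far to trust the regression model. These decisions are linked.

A design-based analysis does not rely on the model. Chen and Lumley (2022) showed that the optimal design for generalized raking is Neyman allocation applied to residuals of influence functions, and Yang et al. (2025) treated several parameters. Such designs can be approximated by multiwave sampling (McIsaac and Cook, 2015; Chen and Lumley, 2020; Kluger and Bates, 2026).

A model-based analysis can be much more precise. Tao et al. (2020) found its optimal design when the effect of the expensive covariate is small. That design samples extreme records and gives the others probability zero, which rules out a later design-based analysis.

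Lumley (2017) showed that misspecification too small to detect reliably can remove the advantage of the model-based estimator. He called such models *nearly true*. Han et al. (2021) observed that the optimal design for a nearly true model might differ from both designs above. Lumley and Chen (2022) left this question open in their discussion of the efficiency gap.

Much is known when the design is fixed. Bickel (1984), Donoho (1994) and Bonhomme and Weidner (2022) balance variance against worst-case bias, and Andrews et al. (2026) study risk penalized by the size of the misspecification. Adapting to an unknown size is costly for one parameter (Armstrong et al., 2025), whereas Stein shrinkage helps for several (Hansen, 2016). However, shrinkage needs a good design-based estimate to shrink, and the model-based design does not provide one.

On the design side, Huber (1975) and Welsh and Wiens (2013) construct robust designs for specified linear estimators. Armstrong (2022) and Li and Simchi-Levi (2026) give efficiency bounds for sequential designs, without a trade-off between bias and variance.

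Here the design and the estimator are optimized together. Theorem 1 gives the exact trade-off between efficiency and robustness. Theorem 2 shows that one two-wave strategy nearly attains the whole trade-off. Theorem 3 shows that the efficiency gap can be closed for many coefficients but not for one.

Sections 2 and 3 describe the setting and the estimators. Section 4 gives the optimal designs, Section 5 examines the gain from the model, and Section 6 discusses limitations. Proofs are in the Appendix.

## 2 Notation

The cohort consists of $N$ independent copies of a random vector $O=(Y,X,Z,A)$. The phase-1 variables $V=(Y,Z,A)$ are always observed. At most $n=\lfloor fN\rfloor$ records may be validated to reveal $X$, where $f\in(0,1)$ is fixed. Let $R_i$ indicate validation of record $i$.

For each $N$, a *strategy* selects records one at a time and then reports an estimate. Each selection may use all phase-1 data, all records already validated, and external randomization. Neither positive sampling probabilities nor unbiasedness is required.

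Let $W=(X,Z)$, or $W=(X,Z,A)$ if the model also conditions on $A$. The outcome model is a positive conditional density $p(y\mid w;\beta)$ with finite-dimensional $\beta$ and score $U(\beta)$. The rest of the distribution is unrestricted. Writing $\partial$ for differentiation in $\beta$, we call a distribution $P$ *regular* if the following conditions hold.

1. There is an interior point $\beta_P$ at which $EU(\beta_P)=0$ and $J=-E\,\partial U(\beta_P)$ is nonsingular. The maximum likelihood estimator from $m$ complete records is $\beta_P+O_P(m^{-1/2})$.
2. Near $\beta_P$, the density is three times continuously differentiable. On that neighbourhood, $|U|$, $|\partial U|$, $|\partial^2U|$ and $\int\sup_\beta(|\partial p|+|\partial^2p|)\,dy$ are bounded by a function $F(O)\ge1$ with $EF^4<\infty$.

These conditions cover logistic and normal linear regression with bounded regressors of full rank, $EY^8<\infty$, no separation and positive residual variance. A regular $P$ is *in the model* if $Y$ given $W$ has density $p(\cdot\mid W;\beta_P)$. Unmarked expectations are under $P$. We use $|\cdot|$ for Euclidean length and $\|\cdot\|$ for the $L^2$ norm of a function or the operator norm of a matrix.

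Whether or not the model holds, the target is $\theta(P)=L\beta_P\in\mathbb R^d$, where $L$ is a fixed matrix of rank $d$. Its complete-data influence function is $H=LJ^{-1}U(\beta_P)$.

For bounded $g$ with mean zero, define $Q$ by $dQ=(1+g/\sqrt N)\,dP$. Using the root of the score equation near $\beta_P$, the implicit function theorem gives
$$
\theta(Q)=\theta(P)+N^{-1/2}E(Hg)+O(N^{-1}),\tag{1}
$$
uniformly over $|g|\le M$ for each fixed $M$.

Let $L_0^2$ be the square-integrable functions of $O$ with mean zero. For $P$ in the model, the tangent space $\mathcal T\subset L^2_0$ has orthogonal complement
$$
\mathcal T^\perp=\{u(Y,W)\in L^2_0:\ E(u\mid W)=0,\ E\{uU(\beta_P)\}=0\}.
$$
The size of the misspecification is the distance $D=D(g)$ from $g$ to $\mathcal T$. Thus $D^2$ is the noncentrality parameter of the best test of the model against $Q$, given complete data on the cohort.

As usual in local asymptotic theory, we truncate the loss:
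$$
\rho_{N,M}(g)=E_Q\min\{N|\hat\theta-\theta(Q)|^2,M\}.
$$
A strategy has *risk bound* $\varphi(D)$ at $P$ if
$$
\limsup_{N\to\infty}\ \sup_{|g|\le M}\{\rho_{N,M}(g)-\varphi(D(g))\}\le0\qquad\text{for every }M.
$$
Constant risk bounds make sense at every regular $P$. The *risk at $P$* is $\sup_M\limsup_N\rho_{N,M}(0)$.

## 3 Design-based and model-based estimators

An *allocation* is a function $\pi(V)\in[0,1]$ with $E\pi\le f$. For $\Psi\in(L_0^2)^d$, put $\bar\Psi=E(\Psi\mid V)$ and $\sigma_\Psi^2=E(|\Psi-\bar\Psi|^2\mid V)$.

The efficient raking, or augmented inverse-probability weighted, estimator based on $\Psi$ has influence function $\bar\Psi+R(\Psi-\bar\Psi)/\pi$ (Robins et al., 1994; Lumley et al., 2011). Its total variance is
$$
\mathcal V_\pi(\Psi)=E|\bar\Psi|^2+E(\sigma_\Psi^2/\pi),
$$
with $0/0=0$. This is minimized by Neyman allocation,
$$
\pi=\min(1,\sigma_\Psi/\tau),\tag{2}
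$$
where $\tau$ exhausts the budget. If $P(\sigma_\Psi>0)\le f$, all records with $\sigma_\Psi>0$ are sampled.

Write $\mathcal V(\Psi)$ for the minimum. Since $\mathcal V_\pi(\Psi)$ is jointly convex in $(\pi,\Psi)$, the function $\mathcal V$ is convex. It satisfies $\|\Psi\|^2\le\mathcal V(\Psi)\le\|\Psi\|^2/f$, so it is continuous and has weakly compact sublevel sets.

Under $Q$, the estimator has scaled asymptotic bias $E\{(\Psi-H)g\}$. Let $B(\Psi)$ be the smallest $b\ge0$ such that
$$
|E\{(\Psi-H)g\}|^2\le bD(g)^2\qquad\text{for all }g.
$$
Then $B(\Psi)=\|\operatorname{cov}(\Psi-H)\|$ if all components of $\Psi-H$ lie in $\mathcal T^\perp$, and $B(\Psi)=\infty$ otherwise. Define
$$
a(b)=\min\{\mathcal V(\Psi):B(\Psi)\le b\},\qquad r(x)=\min_{b\ge0}\{a(b)+bx\}.\tag{3}
$$
Both minima exist by weak compactness.

The two ends of this curve are familiar. The value $a(0)=\mathcal V(H)$, defined at every regular $P$, is the variance under the unit-level form of the design of Chen and Lumley (2022). By the characterization of Robins et al. (1994), $a_*=\min_ba(b)$ is the infimum over allocations of the model-based efficiency bound. The efficiency gap is the ratio $a(0)/a_*$.

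## 4 Optimal designs for nearly true models

### 4.1 The trade-off between efficiency and robustness

**Theorem 1.** Let $b\ge0$.

(i) If any strategy has risk bound $a+bD^2$ at a distribution $P$ in the model, then $a\ge a(b)$.

(ii) There is a two-wave strategy, not depending on $P$, that has risk bound $a(b)+bD^2$ at every $P$ in the model.

For $b=0$, both statements hold at every regular $P$.

The optimal design is therefore (2), applied to the function $\Psi$ that solves the convex problem (3). No further waves or nonlinear estimators can improve the bound.

### 4.2 Form of the optimal design

An investigator who expects $D^2\le x$ obtains the bound $r(x)$ by minimizing $\mathcal V_\pi(\Psi)+xB(\Psi)$. For one coefficient, the solution has a simple form.

**Proposition 1.** Let $d=1$, $x\ge0$ and $P$ be in the model. Among pairs with $\Psi-H\in\mathcal T^\perp$, the pair $(\Psi,\pi)$ is optimal if and only if there is $S\in\mathcal T$ such that
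$$
\Psi=\frac{\bar S}{1+x}+\frac{\pi}{1+x\pi}(S-\bar S)\tag{4}
$$
and $\pi$ maximizes $E\{\sigma_S^2\pi/(1+x\pi)\}$ over allocations.

Suppose also that $P(\sigma_S>0)>f$. For $x>0$, the maximizing allocation is
$$
\pi=\min\left\{1,\frac{(\sigma_S-\tau)_+}{x\tau}\right\},\tag{5}
$$
where $\tau>0$ exhausts the budget. For $x=0$, it samples the fraction $f$ of records with the largest $\sigma_S$.

The function $S$ is the Lagrange multiplier for the constraint $\Psi-H\in\mathcal T^\perp$. The proposition holds for any effect size. Section 5.2 gives a case in which $S$ is explicit.

### 4.3 Unknown misspecification

In practice $D$ is unknown, and different values call for different designs. The next theorem shows that the first wave can make this choice.

**Theorem 2.** Let $0<\varepsilon\le1/10$ and $\Lambda=100\varepsilon^{-5}f^{-2}$.

(i) There is a two-wave strategy, depending on neither $P$ nor $D$, with risk bound
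$$
(1+7\varepsilon)\,r(D^2+\Lambda)
$$
at every $P$ in the model. The same strategy has risk bound $(1+7\varepsilon)a(0)$ at every regular $P$.

(ii) Suppose that any strategy has a nondecreasing risk bound $\varphi$, possibly taking infinite values, at $P$ in the model. Then, for every $\delta>0$,
$$
\varphi\!\left(\delta+\frac{3}{\varepsilon\sqrt f}\right)\ge(1-4\varepsilon)\,r(\delta^2).
$$

Taking $\varphi$ constant up to a given radius and infinite beyond it shows that (ii) applies to a competitor who is told an upper bound on $D$. The strategy in (i) is thus minimax over all neighbourhoods $\{D\le\delta\}$ at once, up to a factor $1+O(\varepsilon)$ and an additive change in the radius. That change is bounded in terms of $\varepsilon$ and $f$ alone.

### 4.4 The two-wave strategies

Let $\iota_1,\iota_2,\ldots$ be the indicators of a countable algebra generating the Borel sets of $(y,w)$. A *candidate* $\kappa=(c,m,\pi)$ has three parts:

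- a finite list $c$ of vectors $c_j\in\mathbb Q^d$;
- an augmentation function $m(V)\in\mathbb R^d$;
- a sampling probability $\pi(V)\in(0,1]$.

Both functions are rational-valued and simple on a countable generating algebra for $V$. Enumerate the candidates. Among the first $\lfloor\log N\rfloor$, let $\mathcal K_N$ contain those for which $\sum_j|c_j|$, $\sup|m|$ and $\sup(1/\pi)$ are at most $\log N$. Define
$$
\begin{aligned}
u_\kappa(\beta)&=\sum_jc_j\Big\{\iota_j(Y,W)-\int\iota_j(y,W)p(y\mid W;\beta)\,dy\Big\},\\
\xi_\kappa&=u_\kappa(\beta_P)+\{E\,\partial u_\kappa(\beta_P)\}J^{-1}U(\beta_P),\\
\Psi_\kappa&=H+\xi_\kappa,\qquad \Gamma_\kappa=E\xi_\kappa\xi_\kappa^T,\\
v_\kappa&=\max\big\{E|\Psi_\kappa|^2+E(\pi^{-1}-1)|\Psi_\kappa-m|^2,\ \operatorname{tr}\Gamma_\kappa\big\}.
\end{aligned}
$$
Set $\eta=0$ for Theorem 1 and $\eta=\varepsilon$ for Theorem 2. The procedure has four steps.

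1. **First wave.** Validate the first $\lceil N^{3/4}\rceil$ records, called $\mathcal G_0$, and the next $2h$ records, called $\mathcal G_1$, where $h=\lfloor\eta fN/2\rfloor$. Call the remaining records $\mathcal G_2$.

2. **Evaluate the candidates.** Compute the maximum likelihood estimate $\tilde\beta$ from $\mathcal G_0$. Form $\hat H$, $\hat\xi_\kappa$ and $\hat\Psi_\kappa$ by substituting $\tilde\beta$ and means over $\mathcal G_0$. Let $\hat v_\kappa$ and $\hat b_\kappa$ be the sample versions of $v_\kappa$ and $\|\Gamma_\kappa\|$, each increased by $N^{-1/4}$, except that $\hat b_\kappa=0$ when $c=0$. Admit $\kappa\in\mathcal K_N$ if the sample mean of $\pi$ is at most $(1-\eta)f-N^{-1/8}$. Let $\kappa(b)$ minimize $\hat v_\kappa$ among admitted candidates with $\hat b_\kappa\le b$.

3. **Choose a candidate.** For Theorem 1, use $\kappa(b)$. For Theorem 2, let $b$ range over zero and the integer powers of $1+\varepsilon$ in $[1/\log N,\log N]$. Let $T_b$ be $N$ times the inner product of the means of $\hat\xi_{\kappa(b)}$ in the two halves of $\mathcal G_1$. This estimates the squared bias. Use $\kappa(\hat b)$, where $\hat b$ minimizes
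$$
\hat v_{\kappa(b)}+(T_b)_++\Lambda b.
$$

4. **Second wave.** Validate the records in $\mathcal G_2$ independently with the chosen probabilities $\pi(V_i)$, and report
$$
\hat\theta=L\tilde\beta+\frac1{|\mathcal G_2|}\sum_{i\in\mathcal G_2}\left[m(V_i)+\frac{R_i}{\pi(V_i)}\{\hat\Psi_\kappa(O_i)-m(V_i)\}\right].\tag{6}
$$

If a step is undefined or would exceed the budget, stop and report zero. The probability of this event tends to zero.

## 5 Gain from using the outcome model

### 5.1 Closing the efficiency gap

Define the effective number of coefficients by
$$
d_{\rm eff}=\operatorname{tr}\operatorname{cov}(H)/\|\operatorname{cov}(H)\|.
$$
It depends only on the complete-data problem. It equals $d$ when the target is standardized so that $\operatorname{cov}(H)$ is the identity.

**Theorem 3.** Let $P$ be in the model.

(i) If $d_{\rm eff}\ge100\varepsilon^{-7}f^{-3}$, the strategy of Theorem 2 has risk at most $(1+11\varepsilon)a_*$ at $P$.

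(ii) Let $d=1$. For every $\gamma>0$ there is $\varepsilon'>0$ such that every strategy with risk bound $a(0)+\varepsilon'$ at $P$ has risk at least $a(0)-\gamma$ at $P$.

The strategy in (i) keeps its design-based guarantee $(1+7\varepsilon)a(0)$ at every regular distribution. The required dimension does not depend on the model or on the size of the gap. By (ii), no such strategy exists for one coefficient when $a_*<a(0)$ and $\varepsilon$ is small. In particular, $\Lambda$ cannot be removed from Theorem 2.

### 5.2 Example: linear regression

Let $W=(X,Z,A)$ and $Y=\beta_0+\beta_1X+\beta_2^TZ+e$, where $e$ is normal and independent of $W$. Take $\theta=\beta_1$ and consider the point $\beta_1=0$, at which $e$ is a function of $V$. Then $H=e\tilde X/E\tilde X^2$, where $\tilde X$ is the residual from linear regression of $X$ on $(1,Z)$.

Take $S$ to be a positive multiple of $H$. The allocation in Proposition 1 does not depend on the multiple and is even in $e$. The function (4) is therefore odd in $e$, so it has mean zero given $W$ and is orthogonal to the score for the error variance. It is also orthogonal to $e(1,Z)$, because $\tilde X$ is orthogonal to $(1,Z)$ and $S-\bar S$ has mean zero given $V$. Choosing the multiple so that $E\{(\Psi-H)H\}=0$ gives $\Psi-H\in\mathcal T^\perp$.

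For $x>0$ the optimal design is consequently
$$
\pi\ \propto\ \{\,|e|\operatorname{sd}(X\mid Z,A)-\tau\}_+,\qquad\text{capped at one}.
$$
The limit $\tau=0$ is the raking design. The case $x=0$ is the extreme sampling rule of Tao et al. (2020).

Suppose further that $X$ and $e$ have variance one and that $X$ is independent of $(Z,A)$. Fix $\tau$ and let $f\to0$. Dominated convergence in (4) and (5) gives
$$
fa(b)\to\left\{\frac{E(|e|-\tau)_+}{P(|e|>\tau)}\right\}^2,\qquad b\to\frac{E(|e|-\tau)_+^2}{P(|e|>\tau)^2}-1.
$$

**Table 1.** Limiting coefficients in the optimal bound $n\,\mathrm{MSE}\le fa(b)+b\,fD^2$.

| Threshold $\tau$ | 0 | 0.5 | 1 | 2 |
|---|---|---|---|---|
| $fa(b)$ | 0.64 | 0.41 | 0.28 | 0.14 |
| $b$ | 0 | 0.10 | 0.50 | 4.57 |

Here $fD^2$ is the noncentrality available from a simple random sample of $n$ complete records. A threshold of half a standard deviation lowers the variance by 35%. Its bound remains below that of optimal raking until $fD^2$ is about 2.2.

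The first limit tends to zero as $\tau$ grows, so the gap is unbounded as $f\to0$. Now take $d$ equally common sites, each following this distribution with its own parameters, and estimate all $d$ slopes. Then $d_{\rm eff}=d$ and the gap is at least as large as for one site. Theorem 3(i) therefore covers arbitrarily large gaps.

## 6 Discussion

The raking design and the maximum likelihood design are the two ends of one family of Neyman allocations. That family gives the exact trade-off between variance and sensitivity to misspecification, even against sequential designs. For one coefficient, any gain from the model must be paid for in worst-case risk. For many coefficients, the first wave can estimate the total squared bias well enough to make this cost negligible.

The results are asymptotic in $N$, with $d$ and $f$ fixed, and they concern estimation rather than confidence intervals. The constants in Theorems 2 and 3 are far too large to guide a real study. Their role is to show that the cost of adaptation does not depend on the model, and the best dependence on $\varepsilon$ and $f$ remains open.

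The countable search in Section 4.4 avoids any assumption on the distribution of $X$ given the other covariates. An implementation would use a short list of candidates built from imputation models and (5). Its finite-sample performance has not been studied here.

# Appendix

## A Lower bounds

For a finite list $\mathbf g=(g_1,\ldots,g_k)^T$ of bounded functions with mean zero, define
$$
\Phi(\mathbf g)=\min_\Psi\Big[\mathcal V(\Psi)+\sum_j|E\{(\Psi-H)g_j\}|^2\Big].
$$

**Lemma 1.** For $b\ge0$ and $\delta>0$,
$$
a(b)=\sup_{\mathbf g}\Big\{\Phi(\mathbf g)-b\sum_jD(g_j)^2\Big\},\qquad
r(\delta^2)=\sup\Big\{\Phi(\mathbf g):\sum_jD(g_j)^2\le\delta^2\Big\}.
$$

*Proof.* Comparison with $\Psi=H$ restricts the minimum defining $\Phi$ to the weakly compact convex set $\{\mathcal V\le\mathcal V(H)\}$. The objectives are convex and weakly lower semicontinuous in $\Psi$. Concatenating the lists $\sqrt\alpha\,\mathbf g$ and $\sqrt{1-\alpha}\,\mathbf g'$ forms the corresponding convex combination of objectives, and preserves the constraint in the second identity.

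The minimax theorem of Fan (1953) exchanges a minimum over a compact set with a supremum over an arbitrary set, provided the objective is lower semicontinuous and convex in the first argument and concave-like in the second. It therefore applies to both identities.

Fix $\Psi$, and recall that bounded functions are dense in $L_0^2$. The supremum over lists of
$$
\sum_j\big[|E\{(\Psi-H)g_j\}|^2-bD(g_j)^2\big]
$$
is zero if $B(\Psi)\le b$, and is infinite otherwise by scaling. Under the constraint $\sum_jD(g_j)^2\le\delta^2$, the supremum of $\sum_j|E\{(\Psi-H)g_j\}|^2$ is $\delta^2B(\Psi)$. Both identities follow. When $b=0$, the first does not involve $D$ and holds at every regular $P$. ∎

For $t\in\mathbb R^k$, write $g_t=t^T\mathbf g$, and let $Q_t$ be the corresponding distribution. Let $\mathbb I$ be the identity matrix, and put
$$
K=E(H\mathbf g^T),\qquad I_\pi=E(\bar{\mathbf g}\bar{\mathbf g}^T)+E\{\pi\operatorname{cov}(\mathbf g\mid V)\}.
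$$

**Lemma 2.** Let $\lambda$ be a compactly supported density on $\mathbb R^k$ with $\sqrt\lambda$ Lipschitz, and let $\mathcal J=4\int\nabla\sqrt\lambda\,(\nabla\sqrt\lambda)^T$. For every strategy and all sufficiently large $M$,
$$
\liminf_N\int\rho_{N,M}(g_t)\lambda(t)\,dt\ \ge\ \inf_\pi\operatorname{tr}\{K(\mathcal J+I_\pi)^{-1}K^T\}.\tag{7}
$$
Moreover, every allocation satisfies
$$
\operatorname{tr}\{K(\mathbb I+I_\pi)^{-1}K^T\}\ge\Phi(\mathbf g).\tag{8}
$$

*Proof.* Project $\sqrt N\{\hat\theta-\theta(P)\}$ onto a fixed ball containing $\sqrt N\{\theta(Q_t)-\theta(P)\}$ for all $t$ in the support of $\lambda$. Call the result $\hat t$. Its squared error is at most the original truncated loss once $M$ exceeds the squared diameter of the ball. By (1), it suffices to bound the Bayes risk of $\hat t$ for $Kt$.

Selections depend only on observed data, so the observed likelihood ratio is
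$$
\mathcal L_t=\prod_{R_i=1}\{1+g_t(O_i)/\sqrt N\}\prod_{R_i=0}\{1+\bar g_t(V_i)/\sqrt N\}.\tag{9}
$$
Its score is the phase-1 score plus the conditional scores of $O_i$ given $V_i$ for the validated records.

Given the past, the next selected record has distribution $Q_t(\cdot\mid V_i)$. The conditional scores, taken in order of selection, are therefore martingale differences and are orthogonal to the phase-1 score. The Fisher information is thus
$$
E(\bar{\mathbf g}\bar{\mathbf g}^T)+\frac1N\sum_iE_{Q_t}\{R_i\operatorname{cov}_P(\mathbf g\mid V_i)\}+O(N^{-1/2}).
$$

The measure $N^{-1}\sum_i\int Q_t(R_i=1,V_i\in\cdot)\lambda(t)\,dt$ has mass at most $f$. Its density with respect to the distribution of $V$ under $P$ is at most $1+O(N^{-1/2})$. Capping this density at one gives an allocation $\pi_N$, and the information averaged over $\lambda$ is $I_{\pi_N}+O(N^{-1/2})$.

The van Trees inequality (Gill and Levit, 1995) bounds the Bayes risk below by $\operatorname{tr}\{K(\mathcal J+\bar I)^{-1}K^T\}$, where $\bar I$ is the averaged information. This proves (7).

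For (8), put $C=K(\mathbb I+I_\pi)^{-1}$ and $\Psi=C\{\bar{\mathbf g}+\pi(\mathbf g-\bar{\mathbf g})\}$. Then $\mathcal V_\pi(\Psi)=\operatorname{tr}(CI_\pi C^T)$ and $E\{(\Psi-H)\mathbf g^T\}=CI_\pi-K=-C$. Hence $\Phi(\mathbf g)\le\operatorname{tr}\{C(I_\pi+\mathbb I)C^T\}$, which is the left side of (8). ∎

**Proof of Theorem 1(i).** Take $\lambda$ to be the standard normal density, smoothly cut off at a large radius. As the radius grows, $\mathcal J\to\mathbb I$ and $\int D(g_t)^2\lambda\to\sum_jD(g_j)^2$. Integrating the risk bound and using Lemma 2 gives $a+b\sum_jD(g_j)^2\ge\Phi(\mathbf g)$. Now apply Lemma 1. ∎

**Proof of Theorem 2(ii).** As in Pinsker (1980), we use a Gaussian prior that concentrates in the neighbourhood. Fix a list with $\sum_jD(g_j)^2\le\delta^2$, and define the symmetric matrix $G$ by $t^TGt=D(g_t)^2$. Let $\phi$ be the centred normal density with precision matrix $\Omega=\mathbb I+\varepsilon fG$.

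Under $\phi$, the mean of $D(g_t)$ is at most $\delta$. By the Gaussian Poincaré inequality, its variance is at most $\|G^{1/2}\Omega^{-1}G^{1/2}\|\le1/(\varepsilon f)$. With $w=1/(\varepsilon\sqrt f)$, the probability that $D(g_t)>\delta+w$ is therefore at most $\varepsilon$.

Let $\chi$ equal one on $[0,\delta+w]$, decrease linearly to zero at $\delta+3w$, and vanish thereafter. Take $\lambda(t)\propto\phi(t)\chi(D(g_t))^2$. The normalizing constant is at least $1-\varepsilon$. For every vector $z$,
$$
z^T\mathcal Jz\le\frac{\{(z^T\Omega z)^{1/2}+(z^TGz)^{1/2}/w\}^2}{1-\varepsilon}
\le\frac{1+\varepsilon}{1-\varepsilon}\,z^T(\mathbb I+2\varepsilon fG)z.
$$
A further cutoff at large $|t|$ makes the support compact and changes $\mathcal J$ arbitrarily little.

Since $D(g_t)\le\|g_t\|$, we have $fG\preceq I_f$, the information for the constant allocation $f$. With the allocation $\pi'=(\pi+2\varepsilon f)/(1+2\varepsilon)$, it follows that
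$$
\mathcal J+I_\pi\preceq\frac{(1+\varepsilon)(1+2\varepsilon)}{1-\varepsilon}(\mathbb I+I_{\pi'}).
$$
The prior is supported where $D\le\delta+3w$. Lemma 2 gives $\varphi(\delta+3w)\ge(1-4\varepsilon)\Phi(\mathbf g)$, and Lemma 1 completes the proof. ∎

## B Risk of the two-wave strategies

Fix a regular $P$ and a uniformly bounded sequence $g=g_N$. It suffices to prove each risk bound along every such sequence. In expressions such as $E_Q\hat\xi_\kappa$, the data in $\mathcal G_0$ are held fixed. Put
$$
\mu_\kappa=\sqrt N\,E_Q\hat\xi_\kappa,\qquad\Sigma_\kappa=\operatorname{cov}_Q(\hat\xi_\kappa).
$$

**Lemma 3.** There are events $\mathcal E_N$, determined by $\mathcal G_0$ and with probability tending to one, on which the following statements hold. The error bounds are deterministic and uniform over $\mathcal K_N$.

(a) We have $\hat v_\kappa=v_\kappa+o(1)$ and $\hat b_\kappa=\|\Gamma_\kappa\|+o(1)$. The sample mean of $\pi$ is within $N^{-1/4}$ of $E_Q\pi$. Also,
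$$
\begin{gathered}
E_Q|\hat\Psi_\kappa|^2+E_Q(\pi^{-1}-1)|\hat\Psi_\kappa-m|^2\le\hat v_\kappa,\\
\operatorname{tr}\Sigma_\kappa\le\hat v_\kappa,\qquad\|\Sigma_\kappa\|\le\hat b_\kappa,\qquad E_Q|\hat\xi_\kappa|^4\le(\log N)^5.
\end{gathered}
$$

(b) $L\tilde\beta+E_Q\hat H=\theta(Q)+o(N^{-1/2})$.

(c) If $P$ is in the model, then $\mu_\kappa=E(\xi_\kappa g)+o(1)$.

*Proof.* By contiguity, we may bound probabilities under $P$. Let $\tilde O_P$ denote stochastic order up to a power of $\log N$, uniformly over $\mathcal K_N$. We have $\Delta=\tilde\beta-\beta_P=O_P(N^{-3/8})$.

The function $u_\kappa$ and its first two derivatives are bounded by $F\log N$. Chebyshev's inequality and a union bound over at most $\log N$ candidates show that $J$ and $E\,\partial u_\kappa$ are estimated with error $\tilde O_P(N^{-3/8})$. Hence, pointwise,
$$
|\hat H-H|+|\hat\xi_\kappa-\xi_\kappa|\le\tilde O_P(N^{-3/8})F.
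$$
Now $EF^4<\infty$ and $dQ/dP=1+O(N^{-1/2})$. The sample version and the $Q$ version of each first or second moment in (a) are therefore within $\tilde O_P(N^{-3/8})$ of the population version under $P$. This error is of smaller order than the margin $N^{-1/4}$. Also $|\hat\xi_\kappa|\le O_P(\log N)F$. This proves (a).

For $u=U$ or $u=u_\kappa$, Taylor's theorem gives
$$
E_Qu(\tilde\beta)=Eu(\beta_P)+\{E\,\partial u(\beta_P)\}\Delta+N^{-1/2}E\{u(\beta_P)g\}+\tilde O_P(N^{-3/4}).
$$
The first term vanishes for $U$, and also for $u_\kappa$ when $P$ is in the model. In both $L\tilde\beta+E_Q\hat H$ and $E_Q\hat\xi_\kappa$, the terms linear in $\Delta$ cancel up to $\tilde O_P(N^{-3/4})$. Together with (1), this proves (b) and (c). ∎

**Lemma 4.** Fix $b\ge0$, and suppose that $P$ is in the model or $b=0$. On $\mathcal E_N$,
$$
\hat v_{\kappa(b)}\le\frac{a(b)}{1-\eta}+o(1),\qquad|\mu_{\kappa(b)}|^2\le bD(g)^2+o(1).
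$$
For $b=0$, we have $\mu_{\kappa(0)}=0$ exactly.

*Proof.* In the model, differentiation under the integral gives $J=EUU^T$ and $E\,\partial u_\kappa=-Eu_\kappa U^T$. Thus $\xi_\kappa$ is the orthogonal projection of $\sum_jc_j\iota_j$ onto $(\mathcal T^\perp)^d$, and these functions are dense in that space. In particular, $|E(\xi_\kappa g)|^2\le\|\Gamma_\kappa\|D(g)^2$, so the bias bound follows from Lemma 3. For $b=0$, only candidates with $c=0$ qualify, and these have $\hat\xi_\kappa=0$.

In either case, the maximum defining $v_\kappa$ equals its first entry. Indeed, $\operatorname{tr}\Gamma_\kappa=E|\Psi_\kappa|^2-E|H|^2$.

Let $(\Psi,\pi)$ attain $a(b)$. For small $s>0$, put
$$
\Psi'=H+(1-s)(\Psi-H),\qquad\pi'=(1-\eta)\{(1-2s)\pi+sf\}.
$$
Then $\pi'$ is bounded away from zero, $E\pi'<(1-\eta)f$, and $B(\Psi')<b$ if $b>0$. Joint convexity gives
$$
\mathcal V_{\pi'}(\Psi')\le\frac1{1-\eta}\left\{\frac{(1-s)^2}{1-2s}\,a(b)+s\,\mathcal V_f(H)\right\}.
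$$
Approximate $\Psi'-H$, $E(\Psi'\mid V)$ and $\pi'$ in $L^2$ by the three parts of a candidate. Keep its sampling probabilities above a fixed positive number, and take $c=0$ if $b=0$. Then $v_\kappa$ can be made arbitrarily close to $\mathcal V_{\pi'}(\Psi')$ while the strict constraints are preserved.

By Lemma 3, this fixed candidate is eventually admitted and has $\hat b_\kappa\le b$. Letting $s\to0$ proves the variance bound. ∎

On $\mathcal E_N$, the intended second-wave size has conditional mean at most $(1-\eta)fN-N^{7/8}+N^{3/4}$ and conditional variance at most $N$. The first wave uses at most $\eta fN+N^{3/4}+1$ records. The budget is therefore respected with probability tending to one.

Given the first wave, the summands in (6) are independent, with mean $E_Q\hat\Psi_\kappa$ and second moment at most $\hat v_\kappa$. The truncated loss is bounded and Lipschitz. Lemma 3(b) thus gives, for the chosen candidate,
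$$
\rho_{N,M}(g)\le\frac N{|\mathcal G_2|}E_Q\big[1_{\mathcal E_N}(\hat v_\kappa+|\mu_\kappa|^2)\big]+o(1),\tag{10}
$$
where $N/|\mathcal G_2|\to1/(1-\eta f)$.

**Proof of Theorem 1(ii).** Set $\eta=0$ in (10) and Lemma 4. ∎

**Proof of Theorem 2(i).** Condition on $\mathcal G_0$ within $\mathcal E_N$, and write $\|\cdot\|_p$ for conditional $L^p$ norms. For each grid point $b$, put
$$
q_b=\hat v_{\kappa(b)}+|\mu_{\kappa(b)}|^2,\qquad\hat q_b=\hat v_{\kappa(b)}+(T_b)_+.
$$

*Step 1: accuracy of the risk estimates.* We claim that, for large $N$,
$$
\|\hat q_b-q_b\|_4^2\le C_0\,b\,q_b,\qquad C_0=33(\varepsilon f)^{-2}.\tag{11}
$$
Both sides vanish at $b=0$. For $b>0$, drop the subscript $\kappa(b)$ and put $\omega=N/h$, so that $\omega\ge2$ and $\omega\to2/(\varepsilon f)$. Write $T_b=(\mu+e')^T(\mu+e'')$, where $e'$ and $e''$ are the two centred half-sample means multiplied by $\sqrt N$. They are independent and identically distributed.

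The fourth moment formula for independent sums gives
$$
E(z^Te')^4\le3\omega^2(z^T\Sigma z)^2+16\omega^3N^{-1}(\log N)^5|z|^4.
$$
We have $\|\Sigma\|\le b$ with $b\ge1/\log N$, and $\operatorname{tr}\Sigma\le\hat v$ with $\hat v\ge N^{-1/4}$. For large $N$ it follows that
$$
\|z^Te'\|_4^2\le2\omega b|z|^2,\qquad\big\||e'|\big\|_4^2\le\sum_j\|e_j'\|_4^2\le2\omega\hat v.
$$
Conditioning on $e''$ in the product term, we obtain
$$
\big\|T_b-|\mu|^2\big\|_4\le2(2\omega b)^{1/2}|\mu|+2\omega(b\hat v)^{1/2}\le(8\omega^2bq_b)^{1/2}.
$$
Taking the positive part of $T_b$ cannot increase this error, so (11) holds.

*Step 2: selection.* Let $b_0$ minimize $q_b+\Lambda b$. Put $s=q_{b_0}+\Lambda b_0$ and $\hat s=\hat q_{b_0}+\Lambda b_0$. Since $\Lambda\ge3C_0/\varepsilon^3$, inequality (11) gives $\|\hat s-s\|_4\le\varepsilon s$.

For $b>0$, let $\zeta_b=(\hat q_b-q_b)^2/(bq_b)$, so that $\|\zeta_b\|_2\le C_0$. Set $\zeta_0=0$. The arithmetic-geometric mean inequality gives
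$$
(1-\varepsilon)q_b\le\hat q_b+b\zeta_b/(4\varepsilon).
$$
The selection rule ensures both $\hat q_{\hat b}\le\hat s$ and $\Lambda\hat b\le\hat s$.

For $b>0$, put $w_b=\min\{\Lambda b/s,\ s/(\Lambda b)\}$. Because the grid is geometric, $\sum_bw_b\le3/\varepsilon$, whatever its length. Considering $\Lambda b\le s$ and $\Lambda b>s$ separately shows that $\Lambda b\le\hat s$ implies $\Lambda b\le w_b(s+\hat s^2/s)$. Hence
$$
(1-\varepsilon)q_{\hat b}\le\hat s+\frac{s+\hat s^2/s}{4\varepsilon\Lambda}\sum_{b>0}w_b\zeta_b.
$$
Since $\|s+\hat s^2/s\|_2\le4s$, the Cauchy–Schwarz inequality yields
$$
(1-\varepsilon)E_Q(q_{\hat b}\mid\mathcal G_0)\le(1+\varepsilon)s+\frac{3C_0s}{\varepsilon^2\Lambda}\le(1+2\varepsilon)s.\tag{12}
$$

*Step 3: comparison with each $b$.* For fixed $b\ge0$, the grid eventually contains a fixed point of $[b,(1+\varepsilon)b]$. As $a(\cdot)$ is nonincreasing, Lemma 4 gives
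$$
s\le\frac{a(b)+b\{D(g)^2+\Lambda\}}{1-\varepsilon}+o(1).
$$
Combine this with (10) and (12), and use $(1+2\varepsilon)(1-\varepsilon)^{-3}\le1+7\varepsilon$. The result is
$$
\rho_{N,M}(g)\le(1+7\varepsilon)\big[a(b)+b\{D(g)^2+\Lambda\}\big]+o(1).
$$
The case $b=0$ holds at every regular $P$. In the model, pass to a subsequence along which $D(g_N)$ converges, and take the $b$ that is optimal at the limit. The function $r$ is concave, hence continuous on $[\Lambda,\infty)$, so the stated bound follows. ∎

## C Proof of Proposition 1

Since $H\in\mathcal T$, we have $B(\Psi)=\|\Psi\|^2-\|H\|^2$ on $H+\mathcal T^\perp$. The function $\mathcal V(\Psi)+x\|\Psi\|^2$ is continuous and convex. A point of this affine space minimizes it there if and only if it has a subgradient $2S$ with $S\in\mathcal T$.

A feasible pair is therefore optimal if and only if, for some $S\in\mathcal T$, it minimizes
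$$
\mathcal V_\pi(\Psi)+x\|\Psi\|^2-2E(S\Psi)
$$
over all $\Psi\in L_0^2$ and all allocations. For fixed $\pi$, complete the square separately in $\bar\Psi$ and $\Psi-\bar\Psi$. The minimizer is (4), and the minimum is
$$
-\|\bar S\|^2/(1+x)-E\{\sigma_S^2\pi/(1+x\pi)\}.
$$
It remains to maximize the last expectation, which is concave in $\pi$. With multiplier $\tau^2$ for the budget, the pointwise derivative is $\sigma_S^2/(1+x\pi)^2-\tau^2$. Its sign gives (5) for $x>0$ and the threshold rule for $x=0$. ∎

## D Proof of Theorem 3

**Part (i).** Let $(\Psi_*,\pi_*)$ attain $a_*$, and put $\pi=(1-\varepsilon)\pi_*+\varepsilon f$. Then $\mathcal V_\pi$ is a squared Hilbert norm equivalent to that of $L^2_0$. Obtain $\Psi$ by subtracting from each component of $H$ its projection onto $\mathcal T^\perp$ in this norm. Then
$$
\mathcal V_\pi(\Psi)\le\mathcal V_\pi(\Psi_*)\le a_*/(1-\varepsilon).
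$$
Projection is linear, so every unit vector $z$ satisfies
$$
\|z^T(\Psi-H)\|^2\le\|z^T\Psi\|^2\le\mathcal V_\pi(z^T\Psi)\le\mathcal V_\pi(z^TH)\le\frac{\|\operatorname{cov}(H)\|}{\varepsilon f}.
$$
Since $\operatorname{tr}\operatorname{cov}(H)\le\|\Psi_*\|^2\le a_*$, we have $B(\Psi)\le a_*/(\varepsilon fd_{\rm eff})$. The assumption on $d_{\rm eff}$ gives $\Lambda B(\Psi)\le\varepsilon a_*$. By Theorem 2, the risk at $P$ is at most
$$
(1+7\varepsilon)r(\Lambda)\le(1+7\varepsilon)\{(1-\varepsilon)^{-1}+\varepsilon\}a_*\le(1+11\varepsilon)a_*.
$$

**Part (ii).** We adapt the admissibility argument of Blyth (1951). Write $a=a(0)$, and assume without loss of generality that $\gamma<a$ and $\varepsilon'\le\min(1,1/a)$.

Let $2S$ be a subgradient of $\mathcal V$ at $H$. Homogeneity gives $E(SH)=a$, so $2E(S\Psi)-\mathcal V(\Psi)\le a$ for every $\Psi$. Taking $\Psi=\bar S+\pi(S-\bar S)$ shows that the information $I_\pi$ for the direction $S$ is at most $a$ for every allocation.

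Approximating $S/a$ in $L^2$, we obtain a bounded $g$ with
$$
E(Hg)=1,\qquad\sup_\pi I_\pi\le1/a+\varepsilon',\qquad\|g\|^2\le I_f/f\le2/(fa).
$$

Suppose that a strategy has risk bound $a+\varepsilon'$ and has risk below $a-\gamma$ at $P$. For $\ell\ge2$, let $\hat t$ be $\sqrt N\{\hat\theta-\theta(P)\}$ projected onto $[-\ell-1,\ell+1]$. Write $E_t$ for expectation under the perturbation $tg$. Then $E_0\hat t^2\le a-\gamma+o(1)$, and $E_t(\hat t-t)^2\le a+\varepsilon'+o(1)$ uniformly over $|t|\le\ell$.

Write (9) as $\mathcal L_t=\prod_i(1+tx_i)$. For $0\le t\le1$ and large $N$, we have $\mathcal L_t\le\mathcal L_1^t\exp(t\sum_ix_i^2)$. Also $\sum_ix_i^2\le3\|g\|^2$ with probability tending to one, uniformly in $t$. Hölder's inequality gives
$$
E_t\hat t^2\le e^{6t/(fa)}(a-\gamma)^{1-t}(1+\sqrt{a+1})^{2t}+o(1).
$$
Thus there is $c\in(0,1]$, depending only on $a$, $\gamma$ and $f$, such that $E_t(\hat t-t)^2\le a-\gamma/2+o(1)$ on $[0,c]$.

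The squared-cosine prior on $[-\ell,\ell]$ has information less than $10/\ell^2$ and gives $[0,c]$ mass at least $c/(2\ell)$. Applying (7) to the projected estimator yields
$$
a+\varepsilon'-\frac{\gamma c}{4\ell}\ \ge\ \frac1{1/a+\varepsilon'+10/\ell^2}\ \ge\ a-a^2(\varepsilon'+10/\ell^2).
$$
Choose $\ell$ so that $\gamma c/(4\ell)>20a^2/\ell^2$, and then choose $\varepsilon'$ so that $(1+a^2)\varepsilon'<10a^2/\ell^2$. This is a contradiction. ∎
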